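# Hoeffding's lemma for Markov chains by one differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page, self-contained proof of the Fan–Jiang–Sun Hoeffding lemma for general Markov chains, with the sharp factor $(1+\lambda)/(1-\lambda)$. The proof differentiates the quantity $(\text{mean})^2+c\cdot(\text{variance})$ along an exponential tilt while the weight $c$ decreases. It uses no eigenvalues, resolvents, discretization or two-point reduction, and it does not use the classical Hoeffding lemma. With other weights, the same argument gives a stronger bound whose variance proxy is optimal for every $n$ and every choice of ranges.

## 1. The theorem and its known proofs

Let $(X_i)_{i\ge1}$ be a stationary Markov chain on an arbitrary measurable space, with kernel $P$ and invariant probability $\pi$. Reversibility is not assumed. All functions below are real, bounded and measurable. Write $\pi(v)=\int v\,d\pi$ and $\operatorname{Var}(v)=\pi(v^2)-\pi(v)^2$.

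Let $\lambda$ be the norm of $P$ on the mean-zero subspace of $L^2(\pi)$. By invariance and the definition of $\lambda$,

$$
\pi(Pv)=\pi(v),\qquad \operatorname{Var}(Pv)\le\lambda^2\operatorname{Var}(v). \tag{1}
$$

Given functions $f_i$ with values in $[a_i,b_i]$, put

$$
S=\sum_{i=1}^n\bigl(f_i(X_i)-\pi(f_i)\bigr),\qquad r_i=\frac{b_i-a_i}{2}.
$$

**Theorem 1** (Fan, Jiang and Sun [1, Theorem 2.1]). *Suppose $\lambda<1$ and let $\alpha=\frac{1+\lambda}{1-\lambda}$. For all $t\in\mathbb R$ and $\varepsilon>0$,*

$$
\mathbb E\,e^{tS}\le\exp\Bigl(\frac{t^2}{2}\,\alpha\sum_{i=1}^n r_i^2\Bigr),
\qquad
\mathbb P(|S|>\varepsilon)\le2\exp\Bigl(-\frac{\varepsilon^2}{2\alpha\sum_i r_i^2}\Bigr).
$$

**Previous work.** The independent case is due to Hoeffding [2]. For a single function $f_i=f$, León and Perron [3] obtained the sharp constant for finite reversible chains, and Miasojedow [4] treated general chains. Rao [5] gave a short moment proof for time-dependent functions on finite spaces, but with a worse constant.

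The proof of Theorem 1 in [1] bounds $\mathbb E e^{tS}$ by a product of operator norms. It estimates each norm through discretization, Weyl's theorem on the essential spectrum, a limiting cumulant generating function and comparison with a two-state chain.

The simplest earlier proof of the full theorem that I know is Kachaiev's [6], from September 2026. It keeps the product of operator norms. It bounds each norm by a resolvent criterion, a reduction to the endpoints of the range, a quadratic inequality and the classical Hoeffding lemma.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2, which rests on one elementary lemma and cites no other result. Section 3 compares it with [6]. Section 4, which is not needed for Theorem 1, gives two more uses of the lemma:

- It improves $\alpha\sum_i r_i^2$ to the optimal value $\sum_{i,j}\lambda^{|i-j|}r_ir_j$. I am not aware of an earlier proof of this bound under assumption (1).
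- It reproves the right-spectral-gap variant [1, Theorem 2.2].

## 2. The proof

For $c\ge0$ define

$$
Q_c(v)=\pi(v)^2+c\operatorname{Var}(v)=(1-c)\,\pi(v)^2+c\,\pi(v^2).
$$

By (1), a step of the chain lets us raise the weight $c$ by a factor $\lambda^{-2}$ at no cost. The lemma controls multiplication by $e^f$ in exchange for lowering the weight again.

**Lemma.** *Let $\pi(f)=0$, and let $f$ take values in an interval of length $2r$. Let $c_0>c_1\ge0$ and $\kappa=\frac1{1+c_1}-\frac1{1+c_0}$. Then, for every $u$,*

$$
Q_{c_1}(e^fu)\le e^{r^2/\kappa}\,Q_{c_0}(u).
$$

*Proof.* For $s\in[0,1]$ let $v=e^{sf}u$, and define $c=c(s)$ by $\frac1{1+c}=\frac1{1+c_0}+\kappa s$. Thus $c$ decreases from $c_0$ to $c_1$, with $c'=-\kappa(1+c)^2$. It suffices to show that $F(s)=Q_c(v)$ satisfies $F'\le (r^2/\kappa)F$.

Fix $s$ and standardize: $v=m+\sigma z$ almost everywhere, where $m=\pi(v)$ and $\sigma=\sqrt{\operatorname{Var}(v)}$. Take $z=0$ if $\sigma=0$. Then $\pi(z^2)\le1$ and $F=m^2+c\sigma^2$. Since $f$ and $u$ are bounded, we may differentiate $F=(1-c)\pi(v)^2+c\,\pi(v^2)$ under the integral sign. As $v'=fv$,

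$$
F'=2\pi(fw)-\kappa(1+c)^2\sigma^2,
\qquad
w=(1-c)mv+cv^2=(m+\sigma z)(m+c\sigma z). \tag{2}
$$

The vector $(2z,\,z^2-1)$ has length $z^2+1$. The vector $((1+c)m,\,2c\sigma)$ has length at most $(1+c)\sqrt F$, because $4c\le(1+c)^2$. So, by Cauchy–Schwarz in the plane,

$$
|w-F|=\frac\sigma2\,\bigl|(1+c)m\cdot2z+2c\sigma\cdot(z^2-1)\bigr|
\le(1+c)\,\sigma\sqrt F\;\frac{z^2+1}{2}. \tag{3}
$$

Let $\mu$ be the midpoint of the interval, so that $|f-\mu|\le r$. Since $\pi(f)=0$ and $\pi(w)=F$, inequality (3) gives

$$
\pi(fw)=\pi\bigl((f-\mu)(w-F)\bigr)\le r(1+c)\,\sigma\sqrt F .
$$

Insert this in (2) and write $y=(1+c)\sigma$. Then

$$
F'\le 2r\sqrt F\,y-\kappa y^2\le \frac{r^2}{\kappa}F. \qquad\blacksquare
$$

*Proof of Theorem 1.* We use only (1), which stays true if $\lambda$ is increased. So we may assume $\lambda>0$; the case $\lambda=0$ follows by letting $\lambda\downarrow0$. For the first inequality we may also assume $t=1$ and $\pi(f_i)=0$, by replacing $f_i$ with $t(f_i-\pi(f_i))$ and $r_i$ with $|t|r_i$.

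Put $v_{n+1}=1$ and $v_i=e^{f_i}Pv_{i+1}$. By the Markov property, $\mathbb E e^S=\pi(v_1)$. Apply the Lemma with $c_0=1/\lambda$ and $c_1=\lambda$, for which $\kappa=\frac{1-\lambda}{1+\lambda}=1/\alpha$, and then apply (1):

$$
Q_\lambda(v_i)\le e^{\alpha r_i^2}\,Q_{1/\lambda}(Pv_{i+1})\le e^{\alpha r_i^2}\,Q_\lambda(v_{i+1}). \tag{4}
$$

Since $Q_\lambda(1)=1$, we conclude that

$$
(\mathbb E e^S)^2\le Q_\lambda(v_1)\le \exp\Bigl(\alpha\sum_i r_i^2\Bigr).
$$

This is the first inequality. The tail bound follows from Markov's inequality with $t=\pm\varepsilon/(\alpha\sum_i r_i^2)$. (If every $r_i$ is zero, then $S=0$.) $\blacksquare$

## 3. Comparison and credit

Kachaiev's proof [6, Section 2] has the following steps.

1. Factor $P=\widehat P^{1/2}K\widehat P^{1/2}$ with $\|K\|\le1$, where $\widehat Pv=\lambda v+(1-\lambda)\pi(v)$. This reduces the problem to bounding $\|e^{f/2}\widehat Pe^{f/2}\|$.
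2. Show that this norm is at most $R$ if $R>\lambda\sup e^f$ and $(1-\lambda)\,\pi\bigl(e^f/(R-\lambda e^f)\bigr)\le1$.
3. Check, by a separate calculus argument, that the proposed $R$ satisfies the first condition.
4. Prove that $x\mapsto e^x/(R-\lambda e^x)$ is convex, and so move $f$ to the endpoints of its range.
5. Clear denominators, and express the resulting quadratic inequality through an auxiliary Bernoulli law.
6. Verify that inequality by weighted AM–GM and the classical Hoeffding lemma.

Step 1 survives here as the second inequality in (4), which merely restates (1). Steps 2–6 are all replaced by the derivative (2) and the planar estimate (3). The path $c(s)$ need not be guessed: by (3), tilting increases $F$ at a rate linear in $(1+c)\sigma$, so one chooses $c'$ to subtract a multiple of its square.

The classical Hoeffding lemma is now a consequence. It is the Lemma with $u=1$, $c_1=0$ and $c_0\to\infty$.

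Several ingredients have precedents.

- $Q_\lambda$ is the quadratic form of the León–Perron operator $\widehat P$ of [3]. The case $(c_0,c_1)=(1/\lambda,\lambda)$ of the Lemma is equivalent to the norm bound [1, (4.5)], which is the hard step in both [1] and [6].
- Tracking the constant and mean-zero parts of a function is standard for expander walks; see Healy [7].
- Differentiating a norm whose parameter moves with time is the device of Gross's work on hypercontractivity [8].
- For $c=1$, the integrated form of (3) is Le Cam's inequality between total variation and Hellinger affinity. An estimate of that kind was used for continuous-time Markov processes by Guillin, Léonard, Wu and Yao [9].

## 4. Two more consequences of the Lemma

### 4.1 The optimal variance proxy

**Theorem 2.** *Let $V=\sum_{i,j=1}^n\lambda^{|i-j|}r_ir_j$, with $0^0=1$. Then $\mathbb E e^{tS}\le e^{t^2V/2}$ for all $t\in\mathbb R$. For any given $n$, $\lambda$ and $r_1,\dots,r_n$, no smaller number than $V$ works for all chains and functions.*

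This contains Theorem 1, because $r_ir_j\le(r_i^2+r_j^2)/2$ and $\sum_{k\in\mathbb Z}\lambda^{|k|}=\alpha$.

*Proof.* As before, take $t=1$ and $\pi(f_i)=0$, and use the same functions $v_i$. By enlarging $\lambda$ and the ranges and passing to the limit, we may assume that $\lambda$ and all $r_i$ are positive. Fix an auxiliary number $r_{n+1}>0$. For $1\le i\le n+1$ put

$$
A_i=\sum_{j=1}^{i-1}\lambda^{i-j}r_j,\qquad
B_i=\sum_{j=i}^{n+1}\lambda^{j-i}r_j,\qquad
d_i=\frac{A_i}{B_i}.
$$

For $i\le n$ we have $A_{i+1}=\lambda(A_i+r_i)$ and $\lambda B_{i+1}=B_i-r_i>0$. Apply the Lemma with

$$
c_1=d_i,\qquad c_0=\frac{d_{i+1}}{\lambda^2}=\frac{A_i+r_i}{B_i-r_i},\qquad\text{so that}\quad \kappa=\frac{r_i}{A_i+B_i}.
$$

Together with (1), this gives

$$
Q_{d_i}(v_i)\le e^{r_i(A_i+B_i)}\,Q_{d_{i+1}}(v_{i+1}).
$$

Hence $(\mathbb Ee^S)^2\le\exp\bigl(\sum_{i=1}^n r_i(A_i+B_i)\bigr)$. The exponent tends to $V$ as $r_{n+1}\downarrow0$.

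For optimality, take the symmetric chain on $\{-1,1\}$ that stays put with probability $(1+\lambda)/2$, and take $f_i(x)=r_ix$. Its norm on mean-zero functions is $\lambda$, and $\mathbb E X_iX_j=\lambda^{|i-j|}$. Therefore $\mathbb Ee^{tS}=1+t^2V/2+o(t^2)$ as $t\to0$. $\blacksquare$

The proofs of Theorems 1 and 2 apply unchanged to a time-inhomogeneous chain started from $\pi$, provided each of its kernels satisfies (1).

### 4.2 One function and the right spectral gap

Let $\lambda_{\rm r}$ be the supremum of $\pi(h\,Ph)$ over mean-zero unit vectors $h\in L^2(\pi)$, and let $\rho=\max(\lambda_{\rm r},0)$.

**Theorem 3** ([1, Theorem 2.2]). *If $\rho<1$ and $f_1=\dots=f_n=f$, with common range $[a,b]$, then Theorem 1 holds with $\rho$ in place of $\lambda$.*

*Proof.* Take $t=1$ and $\pi(f)=0$. Put $r=(b-a)/2$ and $g=f-\frac{1+\rho}{1-\rho}\cdot\frac{r^2}{2}$. Define $v_n=e^g$ and $v_i=e^gPv_{i+1}$ for $i<n$. We must show that $\pi(v_1)\le1$.

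Every function $h$ satisfies

$$
\pi(h\,Ph)\le Q_\rho(h)\le\pi(e^{-g}h^2). \tag{5}
$$

The first inequality is the definition of $\rho$, applied to $h-\pi(h)$. The second is the Lemma for $f/2$, with $u=e^{-f/2}h$, $c_0=1$ and $c_1=\rho$.

Taking $h=e^g$ gives $\pi(e^g)^2\le Q_\rho(e^g)\le\pi(e^g)$. So $\pi(e^g)\le1$, which settles $n=1$.

For $n\ge2$ take $h=(v_2^2+\dots+v_n^2)^{1/2}$. By Cauchy–Schwarz,

$$
v_n(x)v_2(x')+\sum_{i=2}^{n-1}v_i(x)v_{i+1}(x')\le h(x)h(x').
$$

Integrate against $\pi(dx)P(x,dx')$, and use $Pv_{i+1}=e^{-g}v_i$ and (5):

$$
\pi(v_1)+\sum_{i=2}^{n-1}\pi(e^{-g}v_i^2)\le\sum_{i=2}^{n}\pi(e^{-g}v_i^2).
$$

Thus $\pi(v_1)\le\pi(e^{-g}v_n^2)=\pi(e^g)\le1$. The tail bound follows as before. $\blacksquare$
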